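\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{subconj}{Conjecture}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title{Common zeros and vertical arithmetic progressions of zeros of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear independence conjecture predicts that different Dirichlet $L$-functions have no common zeros, and that a vertical arithmetic progression contains a bounded number of zeros. We prove unconditional power savings, on average, in both problems. For a prime $q$, the $L$-functions modulo $q$ have $\gg T^2\log q$ distinct zeros up to height $T$, for every $T$ between a large constant and $q^{1/2-\ep}$. At the top of this range, almost every zero is shared by at most $q^{1/2+2\ep}$ characters. For a cuspidal $L$-function of any degree, at least $T^{1/2-\ep}$ vertical progressions of a given difference are needed to cover the zeros up to height $T$. Hence almost every progression that meets these zeros contains at most $T^{1/2+\ep}$ of them, and rational ordinates on the critical line would have to have polynomially large denominators.
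\end{abstract}

\maketitle

\section{Introduction}

The zeros of Dirichlet $L$-functions are expected to be free of coincidences. Two primitive characters should never share a nontrivial zero, and no vertical arithmetic progression should pass through more than a few zeros. The usual approach to such statements is to compute moments, and it saves a constant factor over the trivial bound. One obstacle to saving more is that the known statistics hardly change when each zero is moved by a small fraction of the mean spacing. They leave room for all the zeros in a given range, of all the $L$-functions to a given modulus, to lie on a single fine progression. In this article we exclude such configurations with a power to spare, by exploiting the fact that multiplicities are integers.

Our main theorem concerns common zeros. Write $m_\chi(\rho)$ for the order of vanishing of $L(s,\chi)$ at $\rho$, and for an interval $J$ put
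\[
\cZ_q(J)=\{\rho\colon 0<\Re\rho<1,\ \Im\rho\in J,\ L(\rho,\chi)=0\text{ for some }\chi\bmod q\}.
\]
This is a set, so each point is counted once. Equivalently, it is the set of distinct nontrivial zeros, with ordinate in $J$, of the Dedekind zeta function of the $q$th cyclotomic field. Let $\lambda(q)$ be the exponent of $(\Z/q\Z)^\times$.

\begin{theorem}\label{main}
Let $0<\ep<\frac12$, and let $C$ be sufficiently large in terms of $\ep$. Let $q\ge3$, and let $J\subset[-e^q,e^q]$ be a closed interval whose length $T$ satisfies
\[
C\log^2q\le T\le\lambda(q)^{1/2}q^{-\ep};
\]
when $q$ is prime, the lower bound may be replaced by $T\ge C$. Then the matrix $(m_\chi(\rho))$, indexed by $\chi\bmod q$ and $\rho\in\cZ_q(J)$, has rank $\gg_\ep T^2\log q$. In particular,
\[
\#\cZ_q(J)\gg_\ep T^2\log q.
\]
\end{theorem}

\noindent We have $\lambda(q)=q^{1-o(1)}$ for prime powers, and also for almost all $q$ by~\cite{EPS}. For these moduli we may take $T=q^{1/2-\ep}$. The rank is then $\gg q^{1-2\ep}$, whereas it can never exceed $\phi(q)$. Splitting a longer interval into pieces gives $\#\cZ_q([0,T])\gg_\ep Tq^{1/2-\ep}$ for $q^{1/2}\le T\le e^q$.

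For $T\le q$, a single $L$-function has $O(T\log q)$ zeros up to height $T$, so the theorem gains a factor of $T$ over this count. Since the entries of the matrix for $J=[0,T]$ add up to $O(\phi(q)T\log q)$, we obtain in the range of the theorem
\begin{equation}\label{sharing}
\frac1{\#\cZ_q([0,T])}\sum_{\rho\in\cZ_q([0,T])}\#\{\chi\bmod q\colon L(\rho,\chi)=0\}\ll_\ep\frac{\phi(q)}T.
\end{equation}
Thus if $q$ is prime and $T\to\infty$, however slowly, then at almost every point of $\cZ_q([0,T])$ almost all the $L$-functions modulo $q$ are nonzero. When $T=q^{1/2-\ep}$, almost every such point is a zero of at most $q^{1/2+2\ep}$ of them.

Fujii~\cite{Fu} and Bombieri and Perelli~\cite{BP} proved that pairs of $L$-functions differ in a positive proportion of their zeros; see~\cite{BL} for recent work on unshared zeros. At a prescribed point, mollifiers show that a fixed proportion of the family is nonzero. For example, Khan, Mili\'cevi\'c, and Ngo~\cite{KMN} obtain the proportion $\frac5{13}$ at $s=\frac12$ for prime $q$. We know of no earlier lower bound for $\#\cZ_q([0,T])$ of larger order than $T\log qT$.

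Our second theorem treats vertical arithmetic progressions, that is, sets $s_0+ib\Z$ with $s_0\in\C$ and difference $b>0$. By a \emph{cuspidal $L$-function} we mean the standard $L$-function of a unitary cuspidal automorphic representation of $\mathrm{GL}_d$ over $\Q$, with $d\ge1$. This includes $\zeta(s)$, and $L(s,\chi)$ for every primitive~$\chi$.

\begin{theorem}\label{cover}
Let $F$ be a cuspidal $L$-function. There is a constant $c>0$, depending only on $F$, such that the following holds when $T$ is large in terms of $F$. If $0<b\le1$ and
\[
1\le R\le\frac{c\sqrt{bT}}{\log^3T},
\]
then any union of $R$ vertical arithmetic progressions of difference $b$ omits at least $cbT/(R\log^6T)$ distinct zeros $\rho$ of $F$ with $T\le\Im\rho\le2T$.
\end{theorem}

\noindent The restriction $b\le1$ is harmless, since a progression of difference $b>1$ lies inside one of difference $b/\lceil b\rceil\in(\frac12,1]$.

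\begin{cor}\label{typical}
Fix a cuspidal $L$-function $F$ and $b>0$. The number of vertical progressions of difference $b$ that contain a nontrivial zero of $F$ with $0<\Im\rho\le T$ is $\gg T^{1/2}/\log^3T$ for large $T$. For any $V\ge1$, all but a proportion $O(1/V)$ of these progressions contain at most $VT^{1/2}\log^4T$ such zeros.
\end{cor}

The study of zeros in progressions goes back to Putnam~\cite{Pu} and to Lapidus and van Frankenhuysen~\cite{LvF}. Martin and Ng~\cite{MN} showed that $L(s,\chi)$ is nonzero at $\gg T/\log T$ of the first $T$ points of any progression on the critical line. Li and Radziwi\l\l~\cite{LR} raised this to $(\frac13+o(1))T$, and the work of Ford, Soundararajan, and Zaharescu~\cite{FSZ} gives $(\frac12+o(1))T$ on the Generalized Riemann Hypothesis (GRH). These results apply to every progression, but they allow a positive proportion of its points to be zeros, and they allow the zeros up to height $T$ to be covered by $O(\log T)$ progressions. Corollary~\ref{typical} applies to almost every progression through a zero, and it saves nearly a square root, in every degree.

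The background to both theorems is the following conjecture, which underlies the theory of prime number races~\cite{RS}.

\begin{conj}[{\bf LI}]
As $\chi$ runs over all primitive characters, the multiset of nonnegative ordinates of nontrivial zeros of the functions $L(s,\chi)$ satisfies no nontrivial linear relation over~$\Q$.
\end{conj}

Martin and Ng~\cite{MN} isolated several consequences of LI as test problems. We paraphrase three of them.

\begin{subconj}\label{c1}
The $L$-functions of distinct primitive characters have no nontrivial zero in common.
\end{subconj}

\begin{subconj}\label{c2}
A vertical arithmetic progression contains at most two nontrivial zeros of $L(s,\chi)$ in the upper half-plane.
\end{subconj}

\noindent The trivial bounds in these problems are $\phi(q)$ characters modulo $q$, and $O(T)$ zeros up to height $T$. On average, equation~\eqref{sharing} and Corollary~\ref{typical} go halfway, in the exponent, from the trivial bound to the conjectured one. The third problem is attributed in~\cite{MN} to Silberman.

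\begin{subconj}\label{c3}
There is no $\omega>0$ for which all the ordinates in LI belong to $\omega\Q$.
\end{subconj}

If the zeros of $L(s,\chi)$ all had the form $\frac12+i\omega a/k$, then counting them would only force denominators $k$ of size $\sqrt{\log T}$ at height $T$. Theorem~\ref{cover} forces a power of~$T$.

\begin{cor}\label{rational}
Fix a cuspidal $L$-function $F$ and $\omega>0$. There is a constant $c'>0$ such that, for large $T$, the zeros of $F$ with $T\le\Im\rho\le2T$ have the following properties.
\begin{enumerate}[\rm(a)]
\item If $1\le D\le c'T^{1/4}/\log^{3/2}T$, then at least $c'T/(D^2\log^6T)$ of them are not of the form $\frac12+i\omega a/k$ with integers $a$ and $1\le k\le D$.
\item If all of them lie in $\frac12+i(\omega/k)\Z$ for one positive integer $k$, then $k\ge c'T/\log^6T$.
\end{enumerate}
\end{cor}

We do not prove any of the three conjectures. In particular, we exhibit no irrational ordinate, and we do not improve the known proportion of nonvanishing at a prescribed point or on a prescribed progression. Our results are unconditional statements about zeros as complex numbers, and under GRH they become statements about ordinates. (Alp\"oge~\cite{Al} has announced a proof of GRH for Dirichlet $L$-functions, which we do not use.)

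Section~\ref{strategy} explains the method and its antecedents. Section~\ref{minors} contains a lower bound for the dimension of a space spanned by integer-valued functions of a character, and Section~\ref{tests} constructs the primes and test functions to which it is applied. We prove Theorem~\ref{main} in Section~\ref{main proof}. Theorem~\ref{cover} and its corollaries are proved in Section~\ref{cover proof}, which is independent of Sections~\ref{minors}--\ref{main proof}.

\section{Integer multiplicities and small errors}\label{strategy}

Both proofs play two facts against each other. The zeros in a window of length $T$ determine certain sums over primes, and also the gamma factor, with an error that is exponentially small in $T$. On the other hand, multiplicities are small integers. If they are supported on few points, then they cannot carry that much information.

For Theorem~\ref{main}, consider the space $W$ spanned by the functions $\chi\mapsto m_\chi(\rho)$ with $\rho\in\cZ_q(J)$, together with three auxiliary functions. By the explicit formula, $W$ contains $k\asymp T\log q$ independent functions that agree, up to an error $e^{-H}$ with $H\asymp T\log q$, with linear combinations of the functions $\chi\mapsto\chi(n)$ for prime powers $n\le\sqrt q$. Linear algebra alone gives $\dim W\ge k$. But $W$ is defined over $\Q$, and Galois conjugation replaces $\chi(n)$ by $\chi(n^j)$, where $n^j$ is rarely congruent to a small prime power. An approximate identity cannot be conjugated, so we conjugate a determinant instead and use the fact that its norm is a nonzero integer. The outcome is $\dim W\gg kH/\log q$.

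For Theorem~\ref{cover}, suppose that the zeros lie on few progressions of difference $b$. Then in a window of length $2h$, the zeros of many translates $F(s+it+inb)$ lie in one small set. Siegel's lemma supplies small integers $e_n$ for which $\prod_nF(s+it+inb)^{e_n}$ has neither zeros nor poles in the window. The functional equation then makes the corresponding product of gamma factors very nearly constant. This forces $\sum_ne_nz^n$ to vanish at $z=1$ to a higher order than its degree and coefficients permit.

The principle that integrality together with a gap in the spectrum forces rigid structure goes back to Szeg\H o~\cite{Sz}; Iosevich and Kolountzakis~\cite{IoK} use it for discrete subsets of the line. Kurasov and Sarnak~\cite{KS} study progressions and linear independence in the supports of Fourier quasicrystals, by different Diophantine methods. Comparing an analytic upper bound for a determinant with an arithmetic lower bound is a standard device in transcendence theory (see~\cite{La}). Lemma~\ref{moments} below is a weak form of a classical estimate, for which see~\cite{BEK}.

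\section{Minors and their conjugates}\label{minors}

Let $G=(\Z/q\Z)^\times$. For a complex-valued function $f$ on the characters modulo $q$, define
\[
\tilde f(a)=\frac1{\phi(q)}\sum_{\chi\bmod q}f(\chi)\bar\chi(a)\qquad(a\in G),
\]
so that $f(\chi)=\sum_{a\in G}\tilde f(a)\chi(a)$. We call the generators of the cyclic group $\langle a\rangle$ the \emph{conjugates} of $a$. As $j$ runs over $(\Z/\lambda(q)\Z)^\times$, the power $a^j$ runs over the conjugates of $a$, taking each value equally often.

\begin{prop}\label{dimension}
Let $S,\Omega\subset G$, with $\Omega$ closed under taking conjugates. Suppose that for each $a\in\Omega$, the proportion of its conjugates that lie in $S$ is at most $\theta$. Let $W$ be the complex span of some integer-valued functions on the characters modulo $q$, each bounded in absolute value by $B\ge1$. Let $H>0$, and suppose that there are distinct $a_1,\dots,a_k\in\Omega$ and functions $f_1,\dots,f_k\in W$ such that, for $1\le i,j\le k$,
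\[
|\tilde f_i(a_j)-\delta_{ij}|\le\frac{e^{-H}}{2q}
\qquad\text{and}\qquad
|\tilde f_i(a)|\le\frac{e^{-H}}{2q}\quad\text{for all }a\in G\setminus S.
\]
Then
\[
\dim W\ge\frac{kH}{\log qB+\theta H}.
\]
\end{prop}

Here $\delta_{ij}$ is the Kronecker symbol. We first record an upper bound for minors. For a set $I$ of columns, $A_I$ and $v_I$ denote the corresponding parts of a matrix $A$ and a row vector $v$. All lengths are Euclidean.

\begin{lemma}\label{minor}
Let $A$ be a complex matrix with $D$ linearly independent rows, each of length at most $Y$, and let $I$ be a set of $D$ columns. Let $H>0$ and $\ell\in\Z$. If the row space of $A$ has a subspace of dimension at least $\ell$ on which $\|v_I\|\le e^{-H}\|v\|$, then $|\det A_I|\le Y^De^{-\ell H}$.
\end{lemma}

\begin{proof}
Write $A=PO$, where $P$ is square and the rows of $O$ are orthonormal. The rows of $P$ have the same lengths as those of $A$, so $|\det P|\le Y^D$ by Hadamard's inequality. Every singular value of $O_I$ is at most $1$, and by the min--max principle at least $\ell$ of them are at most $e^{-H}$. The lemma follows from $A_I=PO_I$.
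\end{proof}

\begin{proof}[Proof of Proposition~\ref{dimension}]
Let $V\subset\C^\Omega$ consist of the restrictions $\tilde f|_\Omega$ for $f\in W$, and set $D=\dim V\le\dim W$. For $x\in\C^k$, let $v(x)\in V$ be the restriction of $\sum_ix_i\tilde f_i$. Looking only at the coordinates $a_1,\dots,a_k$, we find that
\begin{equation}\label{v large}
\|v(x)\|\ge\Big(1-\frac{ke^{-H}}{2q}\Big)\|x\|\ge\tfrac12\|x\|.
\end{equation}
In particular $x\mapsto v(x)$ is injective.

Among the given integer-valued functions, choose $w_1,\dots,w_D$ whose images form a basis of $V$. Let $A$ be the matrix with entries
\[
A_{i,a}=\sum_\chi w_i(\chi)\bar\chi(a)\qquad(1\le i\le D,\ a\in\Omega).
\]
Its row space is $V$, and its rows have length at most $qB$ by Parseval's identity.

Let $I\subset\Omega$ have $D$ elements. The vectors $x$ for which $v(x)$ vanishes on $I\cap S$ form a space of dimension at least $k-\#(I\cap S)$. For these $x$, the Cauchy--Schwarz inequality and equation~\eqref{v large} give
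\[
\|v(x)_I\|\le\sqrt{Dk}\,\frac{e^{-H}}{2q}\|x\|\le e^{-H}\|v(x)\|.
\]
Hence, by Lemma~\ref{minor},
\begin{equation}\label{minor bound}
|\det A_I|\le(qB)^D\exp\big({-}H(k-\#(I\cap S))\big)
\end{equation}
for every such $I$.

Now fix $I$ with $\det A_I\ne0$. This determinant is an algebraic integer in the field of $\lambda(q)$th roots of unity. For $j$ coprime to $\lambda(q)$, the automorphism that raises these roots to the $j$th power sends $A_{i,a}$ to $A_{i,a^j}$. It therefore sends $\det A_I$ to $\pm\det A_{I^j}$, where $I^j=\{a^j\colon a\in I\}$ is again a $D$-element subset of $\Omega$. The norm of $\det A_I$ is a nonzero integer, so the average of $\log|\det A_{I^j}|$ over $j$ is nonnegative. The average of $\#(I^j\cap S)$ is at most $\theta D$ by hypothesis. Applying~\eqref{minor bound} to each $I^j$ and averaging the logarithms, we obtain
\[
0\le D\log qB-kH+\theta DH,
\]
which proves the proposition.
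\end{proof}

\section{Primes of large order and test functions}\label{tests}

In this section and the next we assume the hypotheses of Theorem~\ref{main}. We write $J=[t_0-\frac T2,t_0+\frac T2]$ and
\[
\lambda=\lambda(q),\qquad\eta=\frac\ep{10},\qquad U=\eta\log q,\qquad\delta=\frac{400}T.
\]
Let $\nu$ be the number of prime powers $n\le\sqrt q$ with $(n,q)>1$. Then $\nu\le2\log^2q$, and $\nu=0$ if $q$ is prime. By taking $C$ large, we may therefore assume that
\begin{equation}\label{T range}
\frac{100(\nu+5)}\eta\le T\le\lambda^{1/2}q^{-10\eta}.
\end{equation}
Since $q\ge T^2\ge C^2$, we may also assume that $q$ is large in terms of $\ep$. In particular $U\ge1$, $\delta\le1$, and $UT\ge1200$.

Let $S\subset G$ be the set of prime powers $n\le\sqrt q$ that are coprime to $q$, and let $\Omega$ be the set of elements of $G$ of order at least $\lambda q^{-6\eta}$. The set $\Omega$ is closed under taking conjugates.

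\begin{lemma}\label{orders}
For every $a\in\Omega$, the proportion of conjugates of $a$ that lie in $S$ is at most $1/T$. Moreover, $S\setminus\Omega$ contains $O_\ep(q^{1/2-5\eta/2})$ primes.
\end{lemma}

\begin{proof}
Let $G'$ be a subgroup of $G$, and suppose that $n_1,\dots,n_\ell\in S\cap G'$ are powers of distinct primes. The products $n_in_j$ with $i\le j$ are distinct integers in $[1,q]$, so they are distinct elements of $G'$. Therefore
\begin{equation}\label{subgroup}
\ell\le\sqrt{2\#G'}.
\end{equation}
Each prime has at most $\log q$ powers in $S$. Hence if $a\in\Omega$ has order $r$, then taking $G'=\langle a\rangle$ shows that the proportion in question is at most
\[
\frac{\sqrt{2r}\log q}{\phi(r)}\ll\frac{\log^2q}{\sqrt r}\le\lambda^{-1/2}q^{3\eta}\log^2q.
\]
By~\eqref{T range}, the proportion is at most $1/T$ when $q$ is large.

For $r\mid\lambda$, the image of the map $a\mapsto a^r$ contains an element of order $\lambda/r$, so its kernel has at most $qr/\lambda$ elements. When $r<\lambda q^{-6\eta}$, equation~\eqref{subgroup} shows that this kernel contains at most $\sqrt2\,q^{1/2-3\eta}$ primes of $S$. Summing over the $O_\ep(q^{\eta/2})$ divisors $r$ of $\lambda$ gives the second assertion.
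\end{proof}

\begin{lemma}\label{nodes}
There are primes $p_1<\dots<p_k$ in $S\cap\Omega$, all lying in $[q^{1/2-2\eta},q^{1/2-\eta}]$, such that $k\gg_\ep T\log q$ and $\log p_{j+1}-\log p_j\ge\delta$ for $1\le j<k$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes of $S\cap\Omega$ in the stated range. By Lemma~\ref{orders}, the other primes in this range, including those that divide $q$, contribute $O_\ep(1)$ to $\sum(\log p)/p$. Mertens's theorem thus gives
\[
\sum_{p\in\mathcal P}\frac{\log p}p=U+O_\ep(1)\ge\frac U2.
\]
If $x$ lies in the same range, then $\delta x\ge q^{8\eta}$ by~\eqref{T range}. The Brun--Titchmarsh inequality $\pi(x+y)-\pi(x)\ll y/\log y$, valid for $y\ge2$, then shows that
\[
\sum_{x\le p<e^\delta x}\frac{\log p}p\ll_\ep\delta.
\]
Let $p_1$ be the least element of $\mathcal P$, and let $p_{j+1}$ be the least element that is at least $e^\delta p_j$, for as long as one exists. The intervals $[p_j,e^\delta p_j)$ cover $\mathcal P$, and so $k\gg_\ep U/\delta\gg_\ep T\log q$.
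\end{proof}

We next construct test functions that separate these primes and are very small at the zeros outside the window. For a compactly supported function $g$, write $\hat g(z)=\int_\R g(u)e^{zu}\,du$.

\begin{lemma}\label{test}
For each $1\le j\le k$ there is a smooth function $g_j$, with compact support in $(0,\frac12\log q]$, that has the following properties.
\begin{enumerate}[\rm(a)]
\item The numbers $c_j(n)=-\Lambda(n)n^{-1/2}g_j(\log n)$ satisfy $c_j(p_l)=\delta_{jl}$, and they vanish unless $n$ is one of the prime powers in $S$.
\item For every character $\chi$ modulo $q$, the sum over nontrivial zeros outside the window satisfies
\[
\sum_{\Im\rho\notin J}m_\chi(\rho)\,\big|\hat g_j(\rho-\tfrac12)\big|\le\frac{e^{-UT/50}}{2q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth, even function $\psi\ge0$, supported in $[-1,1]$, with $\int\psi=1$ and $\int|\psi'|\le2$. Integration by parts gives $|\hat\psi(z)|\le2e^{|\Re z|}/|z|$. Put $N=2\lfloor UT/48\rfloor$, so that $UT/25\le N\le UT/24$, and let $\kappa$ be the $N$-fold convolution of $\frac NU\psi(\frac NUu)$. Then $\kappa$ is supported in $[-U,U]$ and has integral $1$. It is the convolution square of a real even function, so its maximum is at $0$, and hence $\kappa(0)\ge1/(2U)$. Furthermore,
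\begin{equation}\label{kappa}
|\hat\kappa(z)|=|\hat\psi(Uz/N)|^N\le e^{U/2}\Big(\frac T{12|z|}\Big)^N\qquad(|\Re z|\le\tfrac12).
\end{equation}

Write $u_l=\log p_l$. These points lie in an interval of length $U$, so $k-1\le U/\delta$. Let $\mathcal V$ consist of the $u_l$ with $l\ne j$, together with those $\log n\in[u_j-U,u_j+U]$ for which $n$ is a prime power with $(n,q)>1$. There are at most $\nu$ points of the second kind, because $u_j+U\le\frac12\log q$. Define
\[
E(u)=\prod_{v\in\mathcal V}\frac{\sin((u-v)/U)}{\sin((u_j-v)/U)},\qquad
g_j(u)=-\frac{\sqrt{p_j}}{\log p_j}\,\frac{\kappa(u-u_j)}{\kappa(0)}\,E(u)\,e^{-it_0(u-u_j)}.
\]
The support of $g_j$ lies in $[(\frac12-3\eta)\log q,\frac12\log q]$, and (a) holds by construction.

Expanding the sines gives a finite sum $E(u)=\sum_\tau\alpha_\tau e^{i\tau u}$, with real frequencies
\[
|\tau|\le\frac{k-1+\nu}U\le\frac T{400}+\frac T{100}\le\frac T4.
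\]
Since $\sin x\ge x/2$ on $[0,1]$, we have $\sum|\alpha_\tau|\le\prod_{v\in\mathcal V}2U/|u_j-v|$. A point of the second kind is at distance at least $q^{-1/2}$ from $u_j$, so it contributes a factor at most $q$. As $|u_j-u_l|\ge\delta|j-l|$, it follows that
\begin{equation}\label{coefficients}
\sum_\tau|\alpha_\tau|\le q^\nu\,\frac{(2U/\delta)^{j-1}}{(j-1)!}\,\frac{(2U/\delta)^{k-j}}{(k-j)!}\le q^\nu e^{4U/\delta}=q^\nu e^{UT/100}.
\end{equation}

Now let $z=\rho-\frac12$, where $\rho$ is a nontrivial zero whose ordinate $\gamma$ satisfies $|\gamma-t_0|>T/2$. We have
\[
\hat g_j(z)=-\frac{\sqrt{p_j}}{\kappa(0)\log p_j}\sum_\tau\alpha_\tau e^{(z+i\tau)u_j}\,\hat\kappa(z+i\tau-it_0),
\]
and $|z+i\tau-it_0|\ge\frac12|\gamma-t_0|$. Equations~\eqref{kappa} and~\eqref{coefficients} therefore yield
\[
|\hat g_j(z)|\le2Up_je^{U/2}\,q^\nu e^{UT/100}\,3^{-N}\Big(\frac T{2|\gamma-t_0|}\Big)^N\le q^{\nu+1}e^{-3UT/100}\frac{T^2}{|\gamma-t_0|^2}.
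\]
The function $L(s,\chi)$ has $O(\log(q(|t|+2)))$ nontrivial zeros, counted with multiplicity, with $|\gamma-t|\le1$ (see~\cite[Theorem 10.17]{MV}). Since $|t_0|\le e^q$, this number is $O(q+\log(|t-t_0|+2))$. Hence the sum of $m_\chi(\rho)T^2/|\gamma-t_0|^2$ over the zeros outside the window is $O(qT)$. For large $q$, the sum in (b) is thus at most $q^{\nu+3}e^{-3UT/100}$. This proves (b), because $q^{\nu+5}\le e^{UT/100}$ by~\eqref{T range}.
\end{proof}

\section{Many zeros to a given modulus are distinct}\label{main proof}

We use the explicit formula (see~\cite[Theorem 5.11]{IK} or~\cite[Theorem 12.13]{MV}) in the following form. If $\chi^*$ is a nontrivial primitive character and $g$ is smooth with compact support in $(0,\infty)$, then
\begin{equation}\label{explicit}
\sum_{0<\Re\rho<1}m_{\chi^*}(\rho)\,\hat g(\rho-\tfrac12)=A_{\mathfrak a}(g)-\sum_{n\ge1}\frac{\Lambda(n)\chi^*(n)}{\sqrt n}\,g(\log n),
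\end{equation}
where $\mathfrak a=(1-\chi^*(-1))/2$ and
\[
A_{\mathfrak a}(g)=\frac1{2\pi}\int_\R\hat g(ix)\,\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2+\frac{ix}2\Big)\,dx.
\]
The conductor and the sum involving $\overline{\chi^*}$ are absent because $g$ vanishes on $(-\infty,0]$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be spanned by the functions $\chi\mapsto m_\chi(\rho)$ for $\rho\in\cZ_q(J)$, together with the indicator functions of the even characters, of the odd characters, and of the principal character $\chi_0$. The rank in the theorem is at least $\dim W-3$. The spanning functions are integer-valued, and they are bounded by $B=q^2$, since $m_\chi(\rho)\ll\log(q(e^q+2))\ll q$.

Take the primes $p_j$ from Lemma~\ref{nodes} and the functions $g_j$ from Lemma~\ref{test}. For $\chi\ne\chi_0$ of parity $\mathfrak a$, define
\[
f_j(\chi)=\sum_{\rho\in\cZ_q(J)}m_\chi(\rho)\,\hat g_j(\rho-\tfrac12)-A_{\mathfrak a}(g_j),
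\]
and put $f_j(\chi_0)=\sum_{n\in S}c_j(n)$. Then $f_j\in W$.

Let $\chi\ne\chi_0$ be induced by the primitive character $\chi^*$. The two $L$-functions have the same zeros in $0<\Re s<1$, and $\chi=\chi^*$ on $S$. Equation~\eqref{explicit} and Lemma~\ref{test} therefore give
\[
\Big|f_j(\chi)-\sum_{n\in S}c_j(n)\chi(n)\Big|\le\frac{e^{-H}}{2q},\qquad\text{where }H=\frac{UT}{50}.
\]
This holds trivially for $\chi_0$ as well. By orthogonality, $\tilde f_j(a)$ is within $e^{-H}/(2q)$ of $c_j(a)$ when $a\in S$, and within $e^{-H}/(2q)$ of $0$ otherwise.

Together with Lemma~\ref{orders}, this verifies the hypotheses of Proposition~\ref{dimension} with $a_j=p_j$ and $\theta=1/T$. We conclude that
\[
\dim W\ge\frac{kH}{3\log q+H/T}=\frac{\eta kT}{150+\eta}\gg_\ep T^2\log q,
\]
and the theorem follows since $q$ is large.
\end{proof}

\section{Few progressions cannot cover the zeros}\label{cover proof}

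Fix a cuspidal $L$-function $F$ of degree $d$. In this section, implied constants may depend on $F$, and $T$ is large in terms of $F$. We write $\sigma=\Re s$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. We need only the following standard facts (see~\cite[Proposition 5.7 and Section 5.12]{IK}).

\begin{enumerate}[\rm(i)]
\item For $\sigma\ge2$ we have $\frac{F'}F(s)\ll2^{-\sigma}$.
\item For certain $Q>0$ and $\mu_1,\dots,\mu_d\in\C$, the function $\xi(s)=Q^{s/2}F(s)\prod_j\Gamma_\R(s+\mu_j)$ is meromorphic with finitely many poles, and it is a constant multiple of $\overline{\xi(1-\bar s)}$. Its zeros are the nontrivial zeros of $F$, and they lie in $0\le\sigma\le1$. We write $m(\rho)$ for their multiplicities, and set $m=0$ elsewhere.
\item When $t=\Im s$ is large, we have $\sum_{|\Im\rho-t|\le1}m(\rho)\ll\log t$, and
\[
\frac{F'}F(s)=\sum_{|s-\rho|<1}\frac{m(\rho)}{s-\rho}+O(\log t)\qquad(-\tfrac12\le\sigma\le2).
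\]
\end{enumerate}

Logarithmic differentiation of the functional equation gives
\begin{equation}\label{FE}
\frac{F'}F(s)+\overline{\frac{F'}F(1-\bar s)}=-X(s),
\end{equation}
where
\[
X(s)=\log Q+\sum_{j=1}^d\Big(\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu_j)+\frac{\Gamma_\R'}{\Gamma_\R}(1-s+\bar\mu_j)\Big).
\]
Since $\Gamma_\R(s+2)=\frac s{2\pi}\Gamma_\R(s)$, we have
\begin{equation}\label{difference}
X(s+2)-X(s)=\sum_{j=1}^{2d}\frac1{s+\beta_j},
\end{equation}
where the $\beta_j$ are the numbers $\mu_1,\dots,\mu_d,1-\bar\mu_1,\dots,1-\bar\mu_d$.

The main step is to show that translates of the zeros cannot cancel throughout a long window.

\begin{prop}\label{cancel}
There is a constant $C_0\ge1$, depending only on $F$, with the following property. Let $1/T\le b\le1$, $T\le t\le2T$, and $0<h\le T/10$, and let $K$ be a positive integer with $Kb\le T/10$. Let $e_0,\dots,e_K$ be integers with $0<\sum|e_n|\le T^5$. If
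\begin{equation}\label{cancellation}
\sum_{n=0}^Ke_n\,m(s+it+inb)=0\qquad\text{whenever }|\Im s|\le h,
\end{equation}
then $h\le C_0\sqrt K\log^3T$.
\end{prop}

We prepare for the proof with two lemmas.

\begin{lemma}\label{moments}
Let $K\ge1$, let $e_0,\dots,e_K$ be integers, not all zero, and let $\ell\ge0$ be the least integer with $\sum_ne_nn^\ell\ne0$. Then $\ell\le1+\sqrt K\log\big(2\sum_n|e_n|\big)$.
\end{lemma}

\begin{proof}
Such an $\ell$ exists because Vandermonde determinants are nonzero, and we may assume $\ell\ge1$. We have $\sum_ne_np(n)=0$ for every polynomial $p$ of degree less than $\ell$. This property survives a shift of the index, so we may assume $e_0\ne0$. Let $p(x)$ be the Chebyshev polynomial of degree $\ell-1$ evaluated at $1+2(1-x)/K$. Then $|p(n)|\le1$ for $1\le n\le K$, while
\[
p(0)\ge\tfrac12\big(1+2/\sqrt K\big)^{\ell-1}\ge\tfrac12e^{(\ell-1)/\sqrt K}.
\]
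The lemma follows from $p(0)\le|e_0p(0)|\le\sum_{n\ge1}|e_n|$.
\end{proof}

\begin{lemma}\label{small}
Assume the hypotheses of Proposition~\ref{cancel}, including~\eqref{cancellation}, and suppose that $h\ge16$. Then the rational function
\[
P(w)=\sum_{n=0}^Ke_n\sum_{j=1}^{2d}\frac1{w+inb+\beta_j}
\]
satisfies $|P(w)|\le4T^62^{-h/36}$ for $|w-it|\le2$.
\end{lemma}

\begin{proof}
Let $\Phi(s)=\sum_ne_n\frac{F'}F(s+it+inb)$. When $|\Im s|\le h$, every point $s+it+inb$ has imaginary part between $T/2$ and $3T$, where $F$ has no poles or trivial zeros. By~\eqref{cancellation}, all residues of $\Phi$ in this strip vanish, so $\Phi$ is holomorphic there.

Suppose that $|\Im s|\le h/2$. If $\sigma\ge2$, then $\Phi(s)\ll T^52^{-\sigma}$ by (i). If $-\frac12\le\sigma\le2$, then (iii) gives
\[
\Phi(s)=\sum_{|s-z|<1}\frac1{s-z}\sum_ne_n\,m(z+it+inb)+O(T^5\log T)\ll T^5\log T,
\]
because each inner sum vanishes by~\eqref{cancellation}. Finally, equation~\eqref{FE} gives
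\begin{equation}\label{Phi FE}
\Phi(s)+\overline{\Phi(1-\bar s)}=-\sum_ne_nX(s+it+inb).
\end{equation}
By Stirling's formula the right-hand side is $O(T^5\log T)$ for $|s|\le h/2$, so the bound $\Phi(s)\ll T^5\log T$ holds on the whole of this disc.

Thus $|\Phi|\le T^6$ on the circle $|s|=h/2$, and $|\Phi|\le T^62^{-h/4}$ on the third of that circle where $|\arg s|\le\pi/3$. At points with $|s|\le h/4$, the Poisson kernel of the circle is at least $\frac13$. Since $\log|\Phi|$ is subharmonic, we obtain
\[
|\Phi(s)|\le T^62^{-h/36}\qquad(|s|\le h/4).
\]
By~\eqref{difference} and~\eqref{Phi FE},
\[
P(s+it)=\Phi(s)+\overline{\Phi(1-\bar s)}-\Phi(s+2)-\overline{\Phi(-1-\bar s)}.
\]
For $|s|\le2$ all four arguments have modulus at most $4\le h/4$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cancel}]
We may assume that $h\ge16$. Let $\ell$ and $P$ be as in the two lemmas, so that $\ell+1\ll\sqrt K\log T$. The poles of $P$ lie in $|w|\le T/8$, and hence $|P(w)|\le T^5$ for $|w|\ge T/4$. Expanding each term of $P$ as a geometric series and using the definition of $\ell$, we find that
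\[
P(w)=2d(-ib)^\ell\Big(\sum_ne_nn^\ell\Big)w^{-\ell-1}+\text{higher powers of }w^{-1}.
\]
Therefore $f(z)=z^{-\ell-1}P(it/z)$ is holomorphic on $|z|\le4$, and it is bounded there by $T^5$, by the maximum principle. Since $\sum_ne_nn^\ell$ is a nonzero integer,
\[
|f(0)|\ge b^\ell t^{-\ell-1}\ge(2T^2)^{-\ell-1}.
\]
On the other hand, if $|z-1|\le1/(2T)$ then $|it/z-it|\le2$, and Lemma~\ref{small} gives
\[
|f(z)|\le2^{\ell+3}T^62^{-h/36}.
\]
We apply Hadamard's three circles theorem with centre $1$ and radii $1/(2T)$, $1$, and $3$. The middle circle passes through $0$, so with $\alpha=(\log3)/\log6T$ we obtain
\[
(2T^2)^{-\ell-1}\le|f(0)|\le2^{\ell+3}T^62^{-\alpha h/36}.
\]
Taking logarithms gives $h\ll(\ell+1)\log^2T\ll\sqrt K\log^3T$.
\end{proof}

We use Siegel's lemma in the following form (see~\cite[Lemma 2.9.1]{BG}). A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients bounded by $B\ge1$, has a nonzero integer solution with entries bounded by $NB$.

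\begin{proof}[Proof of Theorem~\ref{cover}]
Put $C_1=14C_0^2$ and $c=1/(100C_1)$, and define
\[
h=\frac{C_1R\log^6T}b,\qquad K=\Big\lceil\frac{12Rh}b\Big\rceil\le\frac{13Rh}b.
\]
The hypothesis on $R$ implies that $b\ge1/T$ and that
\[
h\le Kb\le13Rh\le13C_1c^2T\le T/100.
\]
Let the progressions be $s_r+ib\Z$ for $1\le r\le R$. Suppose, for a contradiction, that they omit at most $T/(18h)$ distinct zeros with $T\le\Im\rho\le2T$.

Let $M=\lfloor T/(2Kb)\rfloor$, and consider the $MK\ge T/(3b)$ heights $T+h+jb$ with $0\le j<MK$. All of them lie in $[T+h,2T-h]$. Call such a height \emph{good} if no omitted zero has ordinate within $h$ of it. One omitted zero spoils at most $2h/b+1\le3h/b$ heights, so at most $T/(6b)\le MK/2$ heights are not good. Divide the heights into $M$ blocks of $K$ consecutive ones. Then some block $t,t+b,\dots,t+(K-1)b$ contains at least $K/2$ good heights.

If $t+nb$ is good, then on the strip $|\Im s|\le h$ the function $s\mapsto m(s+it+inb)$ is supported in
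\[
\mathcal X=\bigcup_{r=1}^R\{s\in s_r-it+ib\Z\colon|\Im s|\le h\}.
\]
This set does not depend on $n$, and $\#\mathcal X\le3Rh/b\le K/4$. Set $e_n=0$ unless $n<K$ and $t+nb$ is good. Condition~\eqref{cancellation} is then a system of at most $K/4$ linear equations in between $K/2$ and $K$ unknowns, with integer coefficients of size $O(\log T)$. By Siegel's lemma it has a nonzero integer solution with
\[
\sum_n|e_n|\ll K^2\log T\le T^4\log T.
\]
Proposition~\ref{cancel} now gives $h^2\le C_0^2K\log^6T\le13C_0^2Rh(\log^6T)/b$, which contradicts the definition of $h$. Hence the number of omitted zeros exceeds $T/(18h)\ge cbT/(R\log^6T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{typical}]
Each progression of difference $b$ lies in one of difference $b/\lceil b\rceil\le1$. Theorem~\ref{cover}, with $T/2$ in place of $T$, shows that $\gg T^{1/2}/\log^3T$ progressions are needed to cover the zeros with $T/2\le\Im\rho\le T$. Distinct progressions of difference $b$ are disjoint, and $F$ has $O(T\log T)$ nontrivial zeros up to height $T$. Hence only $O(V^{-1}T^{1/2}/\log^3T)$ progressions contain more than $VT^{1/2}\log^4T$ of these zeros.
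\end{proof}

\begin{proof}[Proof of Corollary~\ref{rational}]
The points $\frac12+i\omega a/k$ with $1\le k\le D$ lie on at most $D^2$ progressions of difference $b=\omega/\lceil\omega\rceil$, so part (a) follows from Theorem~\ref{cover}. In part (b), all the zeros lie on one progression of difference $b=\omega/(k\lceil\omega\rceil)$. The value $R=1$ must then be outside the range of Theorem~\ref{cover}, which means that $c\sqrt{bT}<\log^3T$. Therefore $k\gg T/\log^6T$.
\end{proof}

\end{document}
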